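\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corl}[thm]{Corollary}
\numberwithin{equation}{section}
\numberwithin{figure}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\MM}{\mathcal M}
\newcommand{\RS}{\mathcal S}
\newcommand{\conj}{\operatorname{conj}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\id}{\operatorname{id}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Endomorphisms in type $\tilde A_n$: a short proof]{A short proof of the classification of endomorphisms of Artin groups of type $\tilde A_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Paris and Soroko which classifies the endomorphisms of the Artin group of type $\tilde A_n$ for $n\ge4$. It uses neither the classification of homomorphisms between braid groups nor Birman--Hilden theory.

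\smallskip\noindent
{\bf AMS Subject Classification\ \ } Primary: 20F36, secondary: 57K20.

\smallskip\noindent
{\bf Keywords\ \ } Affine Artin groups, endomorphisms, half-twists, reduction systems.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Let $\Gamma$ be a finite simple graph. The \emph{Artin group} $A[\Gamma]$ has one generator for each vertex of $\Gamma$. Two generators $s,t$ satisfy the \emph{braid relation} $sts=tst$ if they are joined by an edge, and they commute otherwise. The path $A_n$ with $n$ vertices gives the braid group on $n+1$ strands. The cycle $\tilde A_n$ with $n+1$ vertices gives the group studied here.

The automorphisms of $A[A_n]$ were found by Dyer and Grossman~\cite{DG}, and those of $A[\tilde A_n]$ by Charney and Crisp~\cite{CC}. Endomorphisms came later. For braid groups they were classified by Castel~\cite{Cas}, Chen, Kordek and Margalit~\cite{CKM}, and Orevkov~\cite{Or2}. Paris and Soroko~\cite{PS} classified the endomorphisms of $A[\tilde A_n]$ for $n\ge4$ (Theorem~\ref{main} below), and went on to treat type $B_n$ in~\cite{PS2}.

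The only earlier proof of Theorem~\ref{main} known to us is the original one. Its starting point is the classification of homomorphisms $A[A_n]\to A[A_{n+1}]$ from~\cite{Cas,CKM,Or2}, which is itself a substantial theorem. It then analyses pairs of half-twists by Birman--Hilden theory, lists the homomorphisms $A[\tilde A_n]\to A[A_{n+1}]$, and finally decides which of them take values in $A[\tilde A_n]$.

Our purpose is to give a direct proof which needs none of these four stages. We let $A[\tilde A_n]$ act on a sphere with two marked poles and $n+1$ marked points on the equator. Under a non-cyclic endomorphism, the image of a generator permutes the marked points by a transposition. This leaves room for at most two curves in its canonical reduction system, and forces it to be a power of a half-twist times a power of a Dehn twist. The arcs of these half-twists form a polygon. There are $0$, $1$ or $2$ poles on the left of the polygon, and these three possibilities are the three non-cyclic cases of the theorem. Besides the action on the sphere and basic facts on mapping classes, we use only the Artin--Lin theorem on permutation representations of braid groups and the bi-orderability of pure braid groups.

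Several ideas are borrowed. The sphere and its symmetries come from~\cite{CC}. Studying a homomorphism through its permutations, and through the elements $s_js_1^{-1}$, goes back to Lin~\cite{Lin}. Permutations, linking numbers and reduction systems are combined by Orevkov~\cite{Or1,Or2}, and the reduction systems of commuting conjugate elements are central in Kordek and Margalit~\cite{KM}. Lemma~\ref{braid} is known (see Bell and Margalit~\cite{BM}, and compare~\cite[Proposition~3.5]{PS}), but we include a brief proof. As in~\cite{PS}, we use reduction systems to see that the Dehn twist is the same for all generators, and we read the defining relations as conditions on arcs.

Section~\ref{sec2} states the theorem, Section~\ref{sec3} collects the tools, and Section~\ref{sec4} contains the proof.

\section{Definitions and statements}\label{sec2}

Throughout, $n\ge4$ and $G=A[\tilde A_n]$. The standard generators of $A[A_n]$ are $s_1,\dots,s_n$. Those of $G$ are $t_0,\dots,t_n$, with indices modulo $n+1$. Two indices are \emph{adjacent} if they differ by $\pm1$. We write $\conj_g$ for the map $h\mapsto ghg^{-1}$.

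A homomorphism is \emph{cyclic} if its image is cyclic. Two elements which both commute and satisfy the braid relation are equal. So a homomorphism defined on $G$ or on $A[A_n]$ is cyclic if and only if all the standard generators have the same image.

Let $\Aut^*(\tilde A_n)$ be the subgroup of $\Aut(G)$ generated by
\[
\zeta\colon t_j\mapsto t_{j+1}\,,\qquad \eta\colon t_j\mapsto t_{n-j}\,,\qquad \mu\colon t_j\mapsto t_j^{-1}\,.
\]
Let $\Delta_Y^2=(t_1\cdots t_n)^{n+1}$, the square of the Garside element associated with $Y=\{t_1,\dots,t_n\}$, and let
\[
v_0=t_1\cdots t_{n-1}\,t_n\,t_{n-1}^{-1}\cdots t_1^{-1}\,,\qquad
v_1=t_1^{-1}\cdots t_{n-1}^{-1}\,t_n\,t_{n-1}\cdots t_1\,.
\]
For $p\in\Z$, the endomorphisms $\alpha_p$ and $\beta_p$ of $G$ are given by
\[
\alpha_p(t_0)=v_0\Delta_Y^{2p}\,,\quad \beta_p(t_0)=v_1\Delta_Y^{2p}\,,\quad
\alpha_p(t_j)=\beta_p(t_j)=t_j\Delta_Y^{2p}\quad(1\le j\le n)\,.
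\]
We will see in Section~\ref{polygons} that they are well defined.

\begin{thm}[Paris--Soroko~{\cite[Theorem~2.1]{PS}}]\label{main}
Let $n\ge4$. After composition with an inner automorphism, every endomorphism of $A[\tilde A_n]$ is of one of the following forms:
\begin{itemize}
\item[(1)] a cyclic endomorphism;
\item[(2)] an element of $\Aut^*(\tilde A_n)$;
\item[(3)] $\psi\circ\alpha_p$, with $\psi\in\Aut^*(\tilde A_n)$ and $p\in\Z$;
\item[(4)] $\psi\circ\beta_p$, with $\psi\in\Aut^*(\tilde A_n)$ and $p\in\Z$.
\end{itemize}
\end{thm}

For the consequences of this theorem, such as the Hopfian and co-Hopfian properties of $G$, see~\cite[Section~2]{PS}.

\section{Preliminaries}\label{sec3}

\subsection{Embeddings and permutations}

Let $\xi=\exp(2\pi\sqrt{-1}/(n+1))$. On the sphere $\C\cup\{\infty\}$ we mark the two \emph{poles} $0,\infty$ and the points of $P=\{\xi,\xi^2,\dots,\xi^{n+1}\}$. Let $\MM^*$ be the group of isotopy classes of homeomorphisms which preserve the sets $P$ and $\{0,\infty\}$. Let $\MM$ be the subgroup of classes which preserve the orientation and fix each pole.

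An \emph{arc} is an embedded segment which joins two points of $P$ and meets no other marked point. A \emph{curve} is a simple closed curve which avoids the marked points and has at least two of them on each side. Curves are taken up to isotopy, and $i(c,c')$ is their geometric intersection number. We call $c,c'$ \emph{disjoint} if $i(c,c')=0$, which allows $c=c'$. We write $T_c$ for the Dehn twist along $c$, $H_a$ for the half-twist along an arc $a$, and $\hat a$ for the boundary of a regular neighborhood of $a$, so that $H_a^2=T_{\hat a}$. Our general reference is~\cite{FM}.

Let $e_j$ be the arc of the unit circle from $\xi^j$ to $\xi^{j+1}$.

\begin{prop}[Kent--Peifer~\cite{KP}; see {\cite[Section~2]{CC}}]\label{model}
The assignment $t_j\mapsto H_{e_j}$ embeds $G$ in $\MM$, and $\MM$ is the semidirect product of $G$ with the cyclic group generated by the rotation $z\mapsto\xi z$.\qed
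\end{prop}

We identify $G$ with its image. The embedding factors through the braid group of $\C$ with strands at $P\cup\{0\}$, so the elements of $G$ can also be regarded as braids.

\begin{corl}\label{sym}
The group $G$ is normal in $\MM^*$. Conjugation by any element of $\MM^*$ restricts on $G$ to $\conj_g\circ\psi$ for some $g\in G$ and $\psi\in\Aut^*(\tilde A_n)$.
\end{corl}

\begin{proof}
By Proposition~\ref{model}, $\MM^*$ is generated by $G$ and the maps $z\mapsto\xi z$, $z\mapsto1/z$ and $z\mapsto1/\bar z$. These act on the $H_{e_j}$ as $\zeta$, $\eta$ and $\mu$, respectively.
\end{proof}

We need two classical results on braids. The first is that a pure braid group has a total order which is invariant under left and right multiplication~\cite{KR}. The second concerns permutations only, and has an elementary proof due to Kolay~\cite[Theorem~1]{Kol}.

\begin{thm}[Artin~\cite{Art}, Lin~\cite{Lin}]\label{artin}
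Let $n\ge4$. Every non-cyclic homomorphism $\chi\colon A[A_n]\to\Sym_{n+1}$ is the standard projection $s_j\mapsto(j\ \,j{+}1)$ followed by an automorphism of $\Sym_{n+1}$.\qed
\end{thm}

This automorphism is inner, except possibly when $n=5$. If it is not inner, then $\chi(s_1)$ and $\chi(s_3)$ are distinct commuting involutions of six letters without fixed points. After renumbering the letters, we then have
\begin{equation}\label{exc}
\chi(s_1)=(12)(34)(56)\,,\qquad \chi(s_3)=(13)(24)(56)\,.
\end{equation}

\subsection{Half-twists and polygons}\label{polygons}

A \emph{polygon} is a sequence of arcs $(a_0,\dots,a_n)$ in which two arcs with adjacent indices meet only at one common endpoint, and any other two arcs are disjoint. The half-twists $H_{a_j}$ then satisfy the defining relations of $G$. The union of the arcs is a Jordan curve through all the points of $P$, which we orient by increasing index. The \emph{type} of the polygon is the number of poles on its left.

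The polygon $(e_0,e_1,\dots,e_n)$ has type $1$. Let $L=e_1\cup\dots\cup e_n$, and let $D$ be a disk neighborhood of $L$ which misses the poles. Then $\Delta_Y^2=T_{\partial D}$ (see~\cite[Section~9.2]{FM}). We have $v_0=H_{e'}$ with $e'=t_1\cdots t_{n-1}(e_n)$. Applying $t_{n-1},\dots,t_1$ in turn shows that $e'$ is obtained by pushing the interior of $L$ slightly to one side, within $D$. Since $v_1=\mu(v_0)^{-1}$, we have $v_1=H_{e''}$, where $e''$ is obtained by pushing to the other side. So $(e',e_1,\dots,e_n)$ and $(e'',e_1,\dots,e_n)$ are polygons, one of type $0$ and one of type $2$. Both lie inside $D$, hence $\alpha_p$ and $\beta_p$ are well defined. We call these three polygons the \emph{models} (see Figure~\ref{figmodels}).

\begin{figure}[ht]
\begin{tikzpicture}[thick]
\foreach \s in {0,4,8}{
 \begin{scope}[xshift=\s cm]
 \draw (72:1) arc (72:360:1);
 \foreach \j in {1,...,5} \fill ({72*\j}:1) circle (2pt);
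 \fill (0,0) circle (2pt) node[below]{$0$};
 \end{scope}}
\draw[dashed] (0:1) arc (0:72:1);
\begin{scope}[xshift=4cm]
\draw[dashed] (72:1)--(87:0.75) arc (87:345:0.75)--(0:1);
\end{scope}
\begin{scope}[xshift=8cm]
\draw[dashed] (72:1)--(87:1.25) arc (87:345:1.25)--(0:1);
\end{scope}
\end{tikzpicture}
\caption{The models of types $1$, $0$ and $2$ for $n=4$. The side of index $0$ is dashed.}\label{figmodels}
\end{figure}

Let $c,c',c''$ be curves and let $k\ne0$. We recall from~\cite[Section~3.3 and Proposition~3.4]{FM} that $T_c^k$ determines $c$, and that
\begin{equation}\label{ineq}
\bigl|\,i(T_c^k(c'),c'')-|k|\,i(c,c')\,i(c,c'')\,\bigr|\le i(c',c'')\,.
\end{equation}

\begin{lem}\label{braid}
Let $a,b$ be arcs and let $k\in\Z$. If $g=H_a^k$ and $h=H_b^k$ are distinct and $ghg=hgh$, then $k=\pm1$ and, up to isotopy, $a$ and $b$ meet only at one common endpoint.
\end{lem}

\begin{proof}
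Let $I=i(\hat a,\hat b)$. Since $g$ and $h$ do not commute, $k\ne0$ and $I\ne0$. The element $gh$ conjugates $g^2=T_{\hat a}^k$ to $h^2=T_{\hat b}^k$, so $h(\hat a)=g^{-1}(\hat b)$. As $g$ fixes $\hat a$ and $h$ fixes $\hat b$, we obtain
\[
i(h(\hat a),\hat a)=i(h^{-1}(\hat a),\hat a)=i(h^{-1}(\hat a),\hat b)=I\,.
\]
Now~\eqref{ineq}, with $c=\hat b$, $c'=h^{-1}(\hat a)$ and $c''=\hat a$, reads $\bigl|I-|k|I^2\bigr|\le I$. So $|k|I\le2$. Intersection numbers on a sphere are even, hence $I=2$ and $k=\pm1$.

In minimal position, $\hat a$ and $\hat b$ cut the sphere into four bigons, each containing a marked point. The twice-marked disks bounded by $\hat a$ and $\hat b$ therefore meet in one bigon, which contains exactly one marked point. We can draw $a$ and $b$ in these disks so that they meet only at that point.
\end{proof}

\subsection{Reduction systems of curves}

The \emph{canonical reduction system} $\RS(f)$ of $f\in\MM$ consists of the curves which are fixed by a non-zero power of $f$ and are disjoint from every curve with this property.

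\begin{thm}[Birman--Lubotzky--McCarthy~\cite{BLM}; see {\cite[Chapter~13]{FM}}]\label{crs}
Let $f,g\in\MM$.
\begin{itemize}
\item[(1)] The set $\RS(f)$ is finite, its curves are pairwise disjoint, and $\RS(gfg^{-1})=g(\RS(f))$.
\item[(2)] If $f$ and $g$ commute, then each curve of $\RS(f)$ is disjoint from each curve of $\RS(g)$.
\item[(3)] Suppose that $f$ preserves a component of the complement of $\RS(f)$. Collapse each boundary circle of this component to a marked point. Then the class induced by $f$ on the resulting sphere is periodic or pseudo-Anosov.\qed
\end{itemize}
\end{thm}

Part~(2) holds because $f$ permutes the finite set $\RS(g)$. For the next facts see~\cite[Lemma~3.1 and Proposition~4.2]{GW}. The first one holds because periodic classes are represented by rotations.

\begin{prop}\label{sphere}
Consider the group of orientation-preserving mapping classes of a marked sphere which fix a given marked point. In this group, a periodic element which fixes three marked points is trivial, and a pseudo-Anosov element has abelian centralizer.\qed
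\end{prop}

For a curve $c$, let $X(c)$ be the set of marked points on the side of $c$ which does not contain $\infty$. Then $2\le|X(c)|\le n+1$. Two disjoint circles in $\C$ bound disjoint or nested disks. Hence, for disjoint curves $c$ and $c'$,
\begin{equation}\label{nest}
|X(c)|=|X(c')|\quad\Longrightarrow\quad c=c'\ \text{ or }\ X(c)\cap X(c')=\varnothing\,.
\end{equation}

\section{Proofs}\label{sec4}

Fix a non-cyclic endomorphism $\varphi$ of $G$, and set
\[
f_j=\varphi(t_j)\,,\qquad w=f_2f_1f_3f_2\,.
\]
The defining relations give $wf_1w^{-1}=f_3$ and $wf_3w^{-1}=f_1$.

\begin{lem}\label{distinct}
The elements $f_0,\dots,f_n$ are pairwise distinct.
\end{lem}

\begin{proof}
If $f_j=f_{j+1}$, then $f_{j+1}$ and $f_{j+2}$ commute, so they are equal. Going around the cycle, we find that $\varphi$ is cyclic. Suppose now that $f_j=f_l$, with $j,l$ distinct and non-adjacent. Since $n+1\ge5$, some $m\in\{j-1,j+1\}$ is not adjacent to $l$. Then $f_m$ commutes with $f_j$, so $f_m=f_j$, which we have just excluded.
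\end{proof}

\begin{lem}\label{perm}
The points of $P$ can be numbered $x_1,\dots,x_{n+1}$ so that $f_j$ induces the transposition $(x_j\ x_{j+1})$ for $1\le j\le n$.
\end{lem}

\begin{proof}
Let $\chi\colon A[A_n]\to\Sym(P)$ send $s_j$ to the permutation induced by $f_j$. By Theorem~\ref{artin} it suffices to exclude the cyclic case and the case~\eqref{exc}. We regard the elements of $G$ as braids and set $g=f_3f_1^{-1}$.

Suppose that $\chi$ is cyclic. Then $g$ and $h=f_4f_1^{-1}$ are pure braids. They satisfy $ghg=hgh$, because $f_1$ commutes with $f_3$ and $f_4$. Conjugation by $ghg$ exchanges $g$ and $h$ and preserves a total order on the pure braids. So $g=h$, contrary to Lemma~\ref{distinct}.

Suppose that~\eqref{exc} holds, so that $g$ induces $(14)(23)$. Both $w$ and $wf_1$ conjugate $g$ to $g^{-1}$, hence they permute the two pairs $\{1,4\}$ and $\{2,3\}$. Since $f_1$ exchanges these pairs, one of $w$ and $wf_1$ preserves $\{1,4\}$. Erasing the other strands defines a homomorphism from the stabilizer of $\{1,4\}$ to the two-strand braid group $\Z$. The image of $g$ is odd and is equal to its own negative, a contradiction.
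\end{proof}

\begin{lem}\label{curves}
If $c\in\RS(f_1)$, then $X(c)=\{x_1,x_2\}$ or $X(c)=P$. Each possibility occurs for at most one curve of $\RS(f_1)$.
\end{lem}

\begin{proof}
Let $X=X(c)$, and let $g$ be one of $f_1,f_3,f_4,\dots,f_n,w$. Then $gf_1g^{-1}$ commutes with $f_1$, so $g(c)$ is disjoint from $c$ by Theorem~\ref{crs}. By~\eqref{nest}, either $g(X)=X$ or $g(X)\cap X=\varnothing$.

A transposition cannot move a set with two or more elements off itself. So $X$ is invariant under $f_1,f_3,\dots,f_n$, and the non-empty set $X\cap P$ is $P$, $\{x_1,x_2\}$ or $\{x_3,\dots,x_{n+1}\}$. In the first case $X=P$, since $|X|\le n+1$. In the other two cases $w$, which induces $(x_1\,x_3)(x_2\,x_4)$, does not preserve $X$, and so moves it off itself. As $w$ fixes $0$ and $x_5$, neither of these points is in $X$. Hence $X=\{x_1,x_2\}$. The last assertion follows from~\eqref{nest}.
\end{proof}

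\begin{lem}\label{shape}
There are an arc $a$ and an integer $k$ such that either
\begin{itemize}
\item[(1)] $\RS(f_1)=\{\hat a\}$ and $f_1=H_a^k$, or
\item[(2)] $\RS(f_1)=\{\hat a,d\}$ and $f_1=H_a^kT_d^p$, where $X(d)=P$ and $p\in\Z$.
\end{itemize}
\end{lem}

\begin{proof}
By Lemma~\ref{curves}, the curves of $\RS(f_1)$, if any, bound disjoint twice-marked disks, whose marked points are $\{x_1,x_2\}$ or $\{0,\infty\}$. Collapse each of these disks to a marked point. The elements $f_1,f_3,f_4$ commute with $f_1$ and fix the poles, so they preserve each disk. They thus induce classes $\bar f_1,\bar f_3,\bar f_4$ on the resulting sphere, all fixing the image of $\infty$.

By Theorem~\ref{crs}, $\bar f_1$ is periodic or pseudo-Anosov. It commutes with $\bar f_3$ and $\bar f_4$, and these do not commute with each other, since they induce $(x_3\,x_4)$ and $(x_4\,x_5)$. Moreover, $\bar f_1$ fixes $x_3,x_4,x_5$. So $\bar f_1=1$ by Proposition~\ref{sphere}.

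It follows that $f_1$ has a representative supported in the disks (see~\cite[Section~3.6]{FM}). The mapping class group of a twice-marked disk is generated by a half-twist. Since $f_1$ exchanges $x_1$ and $x_2$, the disk containing these two points is present. Since $f_1$ fixes the poles, its exponent in the other disk, if that disk is present, is even.
\end{proof}

\begin{prop}\label{polygon}
There are a polygon $(a_0,\dots,a_n)$ and a sign $k=\pm1$ such that
\[
f_j=H_{a_j}^k\,\tau\qquad(0\le j\le n)\,,
\]
where either $\tau=1$, or $\tau=T_d^p$ with $p\in\Z$ and $d$ a curve separating the polygon from both poles.
\end{prop}

\begin{proof}
All the $t_j$ are conjugate in $G$, so $f_j=g_jf_1g_j^{-1}$ for some $g_j\in G$. With the notation of Lemma~\ref{shape}, let $a_j=g_j(a)$, so that $\hat a_j\in\RS(f_j)$. In case~(1) of that lemma, set $\tau=1$. In case~(2), set $\tau=T_d^p$ and $d_j=g_j(d)$, so that $d_j\in\RS(f_j)$ and $X(d_j)=P$. Since $f_{j+3}$ commutes with $f_j$ and $f_{j+1}$, Theorem~\ref{crs}\,(2) and~\eqref{nest} give $d_j=d_{j+3}=d_{j+1}$. So every $d_j$ equals $d$, and $d$ is disjoint from every $\hat a_j$.

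In both cases $f_j=H_{a_j}^k\tau$, and $\tau$ commutes with all the $H_{a_j}$. Hence the elements $H_{a_j}^k$ satisfy the defining relations of $G$, and they are pairwise distinct by Lemma~\ref{distinct}. By Lemma~\ref{braid}, $k=\pm1$, and two arcs with adjacent indices can be made to meet only at one common endpoint. If $j,l$ are distinct and non-adjacent, then $\hat a_j$ and $\hat a_l$ are distinct, and they are disjoint by Theorem~\ref{crs}\,(2). So $a_j$ and $a_l$ can be made disjoint.

To achieve all this at once, take geodesic representatives of the $a_j$, and of $d$ in case~(2), for a complete finite-area hyperbolic metric on the complement of the marked points. These are pairwise in minimal position~\cite[Section~1.2]{FM}. So the $a_j$ form a polygon, which avoids $d$ in case~(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\varphi$ be non-cyclic, and apply Proposition~\ref{polygon}. By Corollary~\ref{sym}, it suffices to find $h\in\MM^*$ such that $\conj_h\circ\varphi$ is $\id$, $\alpha_p$ or $\beta_p$ for some $p$. Conjugation by the reflection $z\mapsto1/\bar z$ replaces the polygon and $d$ by their mirror images and changes the signs of $k$ and $p$. So we may assume that $k=1$.

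Take the model which has the same type as $(a_0,\dots,a_n)$. By the Schoenflies theorem there is an orientation-preserving homeomorphism $h$ of the sphere which sends each $a_j$ to the $j$th side of the model, and hence sends left to left. Corresponding complementary disks contain the same number of poles, so we can choose $h$ to preserve $\{0,\infty\}$. Then $h$ defines an element of $\MM^*$.

If the type is $1$, no curve separates the polygon from both poles. So $\tau=1$ and $\conj_h\circ\varphi=\id$.

If the type is $0$ or $2$, then $h\tau h^{-1}=\Delta_Y^{2p}$. Indeed, when $\tau=1$ we take $p=0$. Otherwise $h(d)$ and $\partial D$ lie in the same twice-marked complementary disk of the model and surround its two marked points, so they are isotopic. Hence $\conj_h\circ\varphi$ is $\alpha_p$ or $\beta_p$, according to whether the side of index $0$ of the model is $e'$ or $e''$.
\end{proof}

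\end{document}
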